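# Cosmetic crossings and the distance of Seifert surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Generalized Cosmetic Crossing Conjecture for every knot that bounds a Seifert surface of high distance, measured in the curve graph. It follows that the conjecture holds for almost every knot in a random walk model of fixed genus $g\geq 2$, even when the Seifert matrix is prescribed arbitrarily. The main step turns a cosmetic crossing into a symmetry of infinite order of a thickened Seifert surface.

## 1. Introduction

A *crossing circle* for a knot $K\subset S^3$ is the boundary $c$ of a disk that meets $K$ transversely in two points of opposite sign. It is *nugatory* if it bounds a disk in the complement of $K$. Write $K_n$ for the image of $K$ under $-1/n$-surgery on $c$. This paper is about the following problem.

**Generalized Cosmetic Crossing Conjecture.** *If $c$ is not nugatory and $n\neq0$, then $K_n$ is not isotopic to $K$.*

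The case $n=\pm1$ is Lin's Cosmetic Crossing Conjecture [Kir, Problem 1.58]. We say that $K$ *satisfies* the conjecture if the statement holds for all of its crossing circles and all $n$. Knots are unoriented throughout.

Kotelskiy, Lidman, Moore, Watson, and Zibrowius [KLMWZ] used Khovanov multicurves to study this problem together with the Cosmetic Surgery Conjecture. They showed that, for a fixed non-nugatory $c$, the knots $K_n$ with $|n|$ large are pairwise distinct. They also reproved Wang's theorem on band sums of split links [Wan]. A proof of the surgery conjecture has since been announced [OAI], following earlier progress in [DLM].

The crossing conjecture remains open. It is known for:

- the unknot [ST], two-bridge knots [Tor], and fibered knots [Kal];
- genus one knots with non-trivial Alexander polynomial [BFKP, Ito];
- certain satellites of winding number zero [BK];
- knots whose two-fold branched cover is an L-space, by a recent theorem of Lee [Lee] that extends [LM].

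Each of these results needs the knot to be special: it has a fibration, a companion, small genus, or small Floer homology. We do not prove the conjecture in full. We prove it in the opposite regime, for knots that are complicated relative to their genus.

### 1.1. Seifert surfaces of high distance

Let $F$ be a Seifert surface of genus $g\geq1$ for $K$. Throughout the paper,
$$H=F\times[-1,1],\qquad \Sigma=\partial H,\qquad M=\overline{S^3\smallsetminus H}$$
denote a product neighbourhood of $F$, its boundary, and its exterior. The knot $K=\partial F\times\{0\}$ is a separating curve on the closed surface $\Sigma$ of genus $2g$.

Let $\mathcal D$ be the set of essential curves on $\Sigma$ that bound disks in $M$. The surface $F$ is *free* if $M$ is a handlebody and *totally knotted* if $\mathcal D$ is empty. If $F$ is not totally knotted, we define its *distance*
$$d(F)=d(K,\mathcal D)$$
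in the curve graph of $\Sigma$, by analogy with Hempel's distance for Heegaard splittings [Hem].

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. Suppose $K$ bounds a Seifert surface $F$ of genus $g\geq1$ that is not totally knotted and has $d(F)>Cg^2$. Then $K$ satisfies the Generalized Cosmetic Crossing Conjecture.*

We do not assume that $F$ has minimal genus, and the crossing circles may meet $F$ in any way.

### 1.2. Random Seifert surfaces

The hypothesis of Theorem 1.1 holds generically. Let $\mathcal H$ be the group of orientation-preserving mapping classes of the handlebody $H$. Its elements change $F$ by sliding and twisting its bands: for $w\in\mathcal H$, the surface $w(F)$ is a Seifert surface for the knot $w(K)\subset\Sigma\subset S^3$. Let $\mathcal I\subset\mathcal H$ be the normal subgroup that acts trivially on $H_1(\Sigma)$. Elements of $\mathcal I$ do not change the Seifert matrix.

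**Theorem 1.2.** *Let $F$ be a Seifert surface of genus $g\geq2$ that is not totally knotted, and let $G$ be $\mathcal H$ or $\mathcal I$. Let $(w_i)$ be a random walk on $G$ whose step distribution has support generating $G$ as a semigroup. Then almost surely $d(w_i(F))\to\infty$. In particular, for all large $i$, the knot $w_i(K)$ has genus $g$ and satisfies the Generalized Cosmetic Crossing Conjecture.*

**Corollary 1.3.** *Let $g\geq2$ and let $V$ be a $2g\times2g$ integer matrix with $\det(V-V^T)=1$. Then infinitely many knots of genus $g$ with Seifert matrix $V$ satisfy the Generalized Cosmetic Crossing Conjecture.*

This includes knots with trivial Alexander polynomial in every genus $g\geq2$.

The proofs rest on the following statement, which has no hypothesis on distance.

**Theorem 1.4.** *Suppose $K$ has a unique minimal genus Seifert surface $F$ up to isotopy, and that $K$ violates the Generalized Cosmetic Crossing Conjecture. Then there is an orientation-preserving homeomorphism of $(S^3,H)$ whose restriction $b$ to $\Sigma$ has infinite order in the mapping class group and satisfies $d(K,b(K))\leq2$.*

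**Remark 1.5.** Several of the ideas below have precedents. Scharlemann and Thompson [ST] used Gabai's work to move a crossing onto a Seifert surface. Kalfagianni [Kal] turned a cosmetic crossing of a fibered knot into an equation between mapping classes. Namazi [Nam] and Johnson [Jo] showed that Heegaard splittings of high distance have finite symmetry groups. Distance was applied to cosmetic surgeries in [BCJTT]. Theorem 1.2 is modelled on Maher's theorem about random Heegaard splittings [Mah].

### Outline

Section 2 collects facts about the curve graph. Theorem 1.4 is proved in Section 3 and Theorem 1.1 in Section 4. Section 5 contains the proofs of Theorem 1.2 and Corollary 1.3, and describes what is left open.

## 2. Review of the curve graph

The curve graph $\mathcal C(\Sigma)$ has a vertex for each isotopy class of essential simple closed curves and an edge for each disjoint pair. We write $d$ for its path metric.

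Subsurfaces $Y\subset\Sigma$ are connected and essential. They may be annuli but not pairs of pants. We write $\pi_Y$ for the subsurface projection to $\mathcal C(Y)$ [MM2]. A curve $x$ *cuts* $Y$ if $\pi_Y(x)\neq\varnothing$, and for two such curves we set $d_Y(x,y)=\operatorname{diam}(\pi_Y(x)\cup\pi_Y(y))$. A curve that does not cut a proper subsurface $Y$ is within distance $1$ of each component of $\partial Y$.

If a mapping class $h$ preserves $Y$, its stable translation length on $\mathcal C(Y)$ is
$$\ell_Y(h)=\lim_{j\to\infty}\tfrac1j\,d_{\mathcal C(Y)}(v,h^jv).$$
We have $\ell_Y(h^k)=k\,\ell_Y(h)$ for $k\geq1$. The triangle inequality gives
$$d_Y(x,hx)\geq\ell_Y(h)\quad\text{for every curve $x$ that cuts $Y$.}\tag{1}$$

### 2.1. Uniform constants

**Theorem 2.1.** *There are positive constants $\delta,B,Q,\kappa$, independent of $\Sigma$ and $M$, such that the following hold.*

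1. *The graph $\mathcal C(\Sigma)$ is $\delta$-hyperbolic* [MM1, HPW].
2. *If every vertex of a geodesic from $x$ to $y$ cuts a proper subsurface $Y$, then $d_Y(x,y)\leq B$* [MM2, Web].
3. *Every geodesic with both ends in $\mathcal D$ stays within distance $Q$ of $\mathcal D$* [MM3, Vok].
4. *If $h$ is pseudo-Anosov on $Y$, then $\ell_Y(h)\geq\kappa/\chi(Y)^2$* [GT].

In part (4), the two surfaces whose curve graph is the Farey graph are an elementary special case.

By parts (1) and (3), nearest point projection to $\mathcal D$ has the usual contraction property. That is, there is an absolute constant $A$ such that if $x,x'\in\mathcal D$ are nearest points to $y,y'$ and $d(x,x')\geq A$, then
$$d(y,y')\geq d(y,x)+d(x,x')+d(x',y')-A.\tag{2}$$

### 2.2. Surfaces in the exterior

The manifold $M$ is irreducible because $H$ is connected. The following two results are stated in the special case that we need. The first goes back to Hartshorn [Har].

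**Theorem 2.2** (Scharlemann [Sch, Proposition 2.5]). *Suppose $\mathcal D\neq\varnothing$. Let $S\subset M$ be a connected, orientable, incompressible, properly embedded surface with $\partial S=K$. If $S$ is not boundary parallel, then $d(K,\mathcal D)\leq1-\chi(S)$.*

**Theorem 2.3** (Li [Li]). *Suppose $\mathcal D\neq\varnothing$ and every curve in $\mathcal D$ intersects $K$ essentially. Let $R$ be the closure of a component of $\Sigma\smallsetminus K$. Then either $(M,R)\cong(R\times[0,1],R\times\{0\})$, or $\pi_R(\mathcal D)$ has diameter at most $12$.*

In the first case of Theorem 2.3, $F$ is a fiber surface.

## 3. From cosmetic crossings to symmetries

We use the following case of Gabai's theorem [Gab, Corollary 2.4], as in [ST, Kal, BFKP]. Suppose the link $K\cup c$ is not split, and let $F$ have minimal genus among the Seifert surfaces for $K$ that are disjoint from $c$. Then $g(K_n)=g(F)$ for all but at most one $n\in\mathbb Z$.

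**Lemma 3.1.** *Suppose $c$ is not nugatory, $n\neq0$, and $g(K_n)=g(K)$. Then there are a minimal genus Seifert surface $F$ for $K$ and an essential arc $\alpha\subset F$ such that $K_n$ is isotopic to $\tau^n(K)\subset\Sigma$. Here $\tau\colon H\to H$ is a twist along the disk $\alpha\times[-1,1]$.*

*Proof.* The link $K\cup c$ is not split, since $c$ is an unknot and is not nugatory. Choose $F$ as in Gabai's theorem. At least one of $K=K_0$ and $K_n$ has genus $g(F)$. Hence both do, and $F$ has minimal genus.

Make the crossing disk $D$ transverse to $F$. Then $D\cap F$ consists of one arc $\alpha$, joining the two points of $D\cap K$, and some circles. Replace $D$ by a small neighbourhood of $\alpha$ in $D$. This changes $c$ by an isotopy in the complement of $K$, and now $D\cap F=\alpha$.

Choose $H$ so thin that $H\cap D$ is the disk $\alpha\times[-1,1]$ in the interior of $D$. The surgery on $c$ is realized by $n$ full twists along $D$. These twists can be chosen to preserve $H$ and to restrict to $\tau^n$ on it.

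The circle $c$ is a push-off into $M$ of $\partial(\alpha\times[-1,1])$. If $\alpha$ were boundary parallel in $F$, this curve would bound a disk in $\Sigma$, and $c$ would be nugatory. So $\alpha$ is essential. $\square$

A *meridian* of $H$ is an essential curve on $\Sigma$ that bounds a disk in $H$. In Lemma 3.1, the arc $\alpha$ is either non-separating or cuts $F$ into two pieces of positive genus. In both cases $\partial(\alpha\times[-1,1])$ is a meridian.

We write $\tau_\gamma$ for the Dehn twist about a curve $\gamma$, always with the same handedness. The next fact is familiar from the theory of Lefschetz fibrations; compare Smith [Smi].

**Lemma 3.2.** *Let $\gamma_1,\dots,\gamma_N$ be meridians of $H$, with $N\geq1$, and let $n\neq0$. Then $P=\tau_{\gamma_1}^n\cdots\tau_{\gamma_N}^n$ is not isotopic to the identity of $\Sigma$.*

*Proof.* We first choose a connected cover $\widetilde H\to H$ of degree at most two in which a lift of $\gamma_1$ is non-separating. If $\gamma_1$ is non-separating, take the trivial cover. Otherwise the disk bounded by $\gamma_1$ cuts $H$ into two handlebodies of positive genus. In that case, take a double cover that is connected over each of them.

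Every meridian disk of $H$ lifts homeomorphically. Let $e_1,\dots,e_r$ list all lifts of $\gamma_1,\dots,\gamma_N$ to $\widetilde\Sigma=\partial\widetilde H$. Then $P$ lifts to a product $\widetilde P$ of the twists $\tau_{e_j}^n$. The curves $e_j$ bound disks in $\widetilde H$, so their algebraic intersection numbers with each other vanish. Therefore, for every $x\in H_1(\widetilde\Sigma)$,
$$\widetilde P_*^2(x)=x\pm2n\sum_j\langle x,e_j\rangle e_j,\qquad\text{and so}\qquad\langle x,\widetilde P_*^2(x)\rangle=\pm2n\sum_j\langle x,e_j\rangle^2 .$$
One of the $e_j$ is non-separating, so the last expression is non-zero for some $x$. Thus $\widetilde P^2$ acts non-trivially on homology.

If $P$ were isotopic to the identity, then $\widetilde P$ would be isotopic to a deck transformation, and $\widetilde P^2$ to the identity. This is a contradiction. $\square$

*Proof of Theorem 1.4.* Let $c$ be a non-nugatory crossing circle such that $K_n$ is isotopic to $K$ for some $n\neq0$. By uniqueness, we may take the surface in Lemma 3.1 to be $F$. Put $\gamma=\partial(\alpha\times[-1,1])$, and fix the handedness so that $\tau|_\Sigma=\tau_\gamma$.

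Let $\varphi$ be an orientation-preserving homeomorphism of $S^3$ with $\varphi(K)=\tau^n(K)$. Both $\varphi(F)$ and $\tau^n(F)$ are minimal genus Seifert surfaces for this knot. By uniqueness, we may isotope $\varphi$ so that $\varphi(F)=\tau^n(F)$.

The handlebody $H=\tau^n(H)$ is a product neighbourhood of $\tau^n(F)$. By uniqueness of product neighbourhoods, we may further arrange that $\varphi(H)=H$ and
$$\tau^{-n}\varphi(x,s)=(f(x),\varepsilon s)\qquad\text{for all }(x,s)\in F\times[-1,1].$$
Here $f$ is a homeomorphism of $F$, and $\varepsilon=\pm1$ records whether $f$ preserves orientation. Let $a$ be the restriction of this product map to $\Sigma$, and let $b=\varphi|_\Sigma$. Both preserve the orientation of $\Sigma$, and
$$b=\tau_\gamma^n\,a.\tag{3}$$

We have $a(K)=K$, so $b(K)=\tau_\gamma^n(K)$. The curves $K$ and $\gamma$ meet twice with opposite signs, so a neighbourhood of $K\cup\gamma$ is a four-holed sphere. Since $\Sigma$ is not a sphere, some boundary curve of this neighbourhood is essential. That curve is disjoint from $K$ and from $\tau_\gamma^n(K)$. Hence $d(K,b(K))\leq2$.

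Suppose now that $b^N$ is isotopic to the identity for some $N\geq1$. We may assume that $N$ is even. The curves $\gamma_j=a^{j-1}(\gamma)$ are meridians of $H$, and (3) gives
$$b^N=\tau_{\gamma_1}^n\cdots\tau_{\gamma_N}^n\,a^N.$$
The group $\pi_1(H)=\pi_1(F)$ is a quotient of $\pi_1(\Sigma)$, and twists about meridians induce the trivial outer automorphism of it. So $f^N$ induces the trivial outer automorphism of $\pi_1(F)$.

Since $\chi(F)<0$, it follows that $f^N$ is isotopic to the identity, through an isotopy that may rotate $\partial F$. Then $f^N\times\mathrm{id}$ is isotopic to the identity of $H$, and $a^N$ is isotopic to the identity of $\Sigma$. We conclude that $\tau_{\gamma_1}^n\cdots\tau_{\gamma_N}^n$ is isotopic to the identity, which contradicts Lemma 3.2. $\square$

Theorem 1.4 also applies to some of the totally knotted surfaces that Theorem 1.1 leaves out.

**Corollary 3.3.** *Suppose $K$ has a unique minimal genus Seifert surface, that this surface is totally knotted, and that its exterior $M$ contains no essential annulus. Then $K$ satisfies the Generalized Cosmetic Crossing Conjecture.*

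*Proof.* The manifold $M$ is Haken with incompressible boundary. By Johannson's theorem [Joh, Corollary 27.6], twists along essential annuli and tori generate a subgroup of finite index in its mapping class group. Twists along tori fix $\Sigma$ pointwise. So every homeomorphism of $M$ restricts to a mapping class of finite order on $\Sigma$, and Theorem 1.4 gives the result. $\square$

## 4. Proof of Theorem 1.1

We first check that Theorem 1.4 applies.

**Lemma 4.1.** *If $d(F)>2g$, then $F$ is the unique minimal genus Seifert surface for $K$.*

*Proof.* A compressing disk for $F$ would give a curve in $\mathcal D$ disjoint from $K$. So $F$ is incompressible.

Let $S$ be a minimal genus Seifert surface for $K$. By Kakimizu's theorem [Kak, Theorem A], there are incompressible Seifert surfaces $F=S_0,S_1,\dots,S_r$ in the exterior of $K$, all of genus at most $g$, such that consecutive ones are disjoint and $S_r$ is isotopic to $S$.

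Suppose $S_j$ is isotopic to $F$. Then $S_{j+1}$ can be viewed as an incompressible surface in $M$ with boundary $K$. It satisfies $1-\chi(S_{j+1})\leq2g<d(F)$, so it is boundary parallel by Theorem 2.2. Hence $S_{j+1}$ is also isotopic to $F$. By induction, so is $S$. $\square$

Next, a mapping class of infinite order has a small power that translates in some curve graph. Write $\chi=\chi(\Sigma)=2-4g$.

**Lemma 4.2.** *There is an absolute constant $C_1$ with the following property. For every orientation-preserving mapping class $b$ of $\Sigma$ of infinite order, there are a subsurface $Y\subseteq\Sigma$ and an integer $1\leq m\leq C_1\chi^2$ such that $b^m(Y)=Y$ and $\ell_Y(b^m)\geq1$.*

*Proof.* Let $\Gamma$ be the canonical reduction system of $b$, which may be empty [FM, Chapter 13]. The components of $\Sigma\smallsetminus\Gamma$ are permuted by $b$. If a component $Z$ has period $p$, then $p\,|\chi(Z)|\leq|\chi|$, and $b^p$ is periodic or pseudo-Anosov on $Z$.

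**Case 1: $b^p$ is pseudo-Anosov on some component $Z$.** Take $Y=Z$ and $m=p\lceil\chi(Z)^2/\kappa\rceil$. Then $\ell_Y(b^m)\geq1$ by Theorem 2.1(4), and $m\leq(1+1/\kappa)\chi^2$.

**Case 2: all first return maps are periodic.** Since $b$ has infinite order, $\Gamma$ contains a curve $\beta$. Let $Z_1$ and $Z_2$ be the components on its two sides, which may coincide.

By the Hurwitz bound, an orientation-preserving periodic map of $Z_i$ has order at most $42|\chi(Z_i)|$. So there is an integer $1\leq m_i\leq42|\chi|$ such that $b^{m_i}$ preserves $Z_i$ and is isotopic to the identity on it. Put $m=m_1m_2\leq42^2\chi^2$. On the open subsurface $Z_1\cup\beta\cup Z_2$, the map $b^m$ is isotopic to $\tau_\beta^r$ for some integer $r$.

Choose a curve $z$ in this subsurface that crosses $\beta$ essentially. No curve that crosses the canonical reduction system is periodic, so $r\neq0$. Let $Y$ be an annular neighbourhood of $\beta$. Since $b^{mj}(z)=\tau_\beta^{rj}(z)$ for all $j$, we obtain $\ell_Y(b^m)=|r|\geq1$. $\square$

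**Lemma 4.3.** *There is an absolute constant $C_2$ with the following property. Suppose $\mathcal D\neq\varnothing$, and let $b$ be an orientation-preserving mapping class of infinite order with $b(\mathcal D)=\mathcal D$ and $d(K,b(K))\leq2$. Then $d(K,\mathcal D)\leq C_2\,g^2$.*

*Proof.* Fix an integer $k>\max\{A,B\}$. Take $Y$ and $m$ from Lemma 4.2, and put $h=b^{mk}$. Then
$$\ell_Y(h)\geq k\qquad\text{and}\qquad d(K,h(K))\leq2mk.$$

Suppose first that $Y$ is a proper subsurface. For any curve $x$, every geodesic from $x$ to $h(x)$ has a vertex that does not cut $Y$. Otherwise (1) and Theorem 2.1(2) would give $k\leq d_Y(x,hx)\leq B$.

Taking $x=K$, we find a curve that does not cut $Y$ within distance $2mk$ of $K$. Taking $x\in\mathcal D$, we find another within distance $Q$ of $\mathcal D$, by Theorem 2.1(3). These two curves are at distance at most $2$ from each other. Hence
$$d(K,\mathcal D)\leq2mk+2+Q.$$

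Suppose now that $Y=\Sigma$. Let $x\in\mathcal D$ be a nearest point to $K$. Then $h(x)$ is a nearest point to $h(K)$, and $d(x,hx)\geq k>A$. By (2),
$$2mk\geq d(K,h(K))\geq2\,d(K,\mathcal D).$$

In both cases the claim follows, since $m\leq16\,C_1g^2$ and the constants $k$ and $Q$ are absolute. $\square$

*Proof of Theorem 1.1.* Let $C=\max\{2,C_2\}$, and suppose $d(F)>Cg^2$. By Lemma 4.1, $F$ is the unique minimal genus Seifert surface for $K$.

If $K$ violated the conjecture, Theorem 1.4 would give a mapping class $b$ of infinite order with $d(K,b(K))\leq2$. It extends over $M$, so it preserves $\mathcal D$. Lemma 4.3 then gives $d(F)\leq C_2g^2$, a contradiction. $\square$

## 5. The Generalized Cosmetic Crossing Conjecture holds generically

In this section $F$ has genus $g\geq2$ and is not totally knotted. The surfaces $w(F)$ with $w\in\mathcal H$ all have neighbourhood $H$ and exterior $M$. Thus
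$$d(w(F))=d(w(K),\mathcal D).$$

If $x$ and $y$ are curves on $\Sigma$ and $x$ is pushed into $H$, their linking number depends only on their classes in $H_1(\Sigma)$. The entries of a Seifert matrix are linking numbers of this kind. This is why $\mathcal I$ preserves the Seifert matrix.

### 5.1. Escaping from the disk set

Let $\Lambda$ be the limit set of $\mathcal D$ in the Gromov boundary of $\mathcal C(\Sigma)$. We will show that a random walk almost never converges to a point of $\Lambda$. The key point is that a fixed finite set of elements suffices to displace every translate of $\Lambda$.

**Lemma 5.1.** *There are elements $s_0,\dots,s_{6g}\in\mathcal I$ with the following property. For every $w\in\mathcal H$, the set $X=w^{-1}(\Lambda)$ is disjoint from $s_j(X)$ for some $j$.*

*Proof.* Since $g\geq2$, Thurston's construction applied to two separating curves that fill $F$ gives a pseudo-Anosov map $\theta$ of $F$ acting trivially on $H_1(F)$ [FM, Section 14.1]. Then $\psi=\theta\times\mathrm{id}$ lies in $\mathcal I$. Let $R$ be the closure of a component of $\Sigma\smallsetminus K$. After replacing $\theta$ by a power, we have $\ell_R(\psi)>B+12$.

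View $F$ as a disk with $2g$ bands, and let $T\in\mathcal H$ add one positive full twist to each band. Define
$$s_j=T^j\psi\,T^{-j}\in\mathcal I,\qquad j=0,\dots,6g.$$

Fix $w\in\mathcal H$, and let $V$ be the Seifert matrix of $w(F)$ in the basis given by its bands. The surface $wT^j(F)$ has Seifert matrix $V+jI$. The polynomial $\det(V+jI)$ is monic of degree $2g$ in $j$, so it takes a value in $\{-1,0,1\}$ at most $6g$ times. Choose $j\in\{0,\dots,6g\}$ with $|\det(V+jI)|\geq2$, and put $u=wT^j$ and $Y=u(R)$.

As this determinant is non-zero, $u(F)$ has minimal genus and is incompressible. So every curve in $\mathcal D$ intersects $u(K)$ essentially, and therefore cuts $Y$. As the determinant is not $\pm1$, the surface $u(F)$ is not a fiber. By Theorem 2.3, $\pi_Y(\mathcal D)$ has diameter at most $12$.

The element $h=u\psi u^{-1}=ws_jw^{-1}$ preserves $Y$ and has $\ell_Y(h)>B+12$. For $x,y\in\mathcal D$, inequality (1) gives
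$$d_Y(x,hy)\geq d_Y(y,hy)-d_Y(x,y)>B.$$
By Theorem 2.1(2), every geodesic from $x$ to $hy$ passes within distance $1$ of $\partial Y=u(K)$. So the Gromov product of $x$ and $hy$, based at $u(K)$, is at most $1$.

It follows that $\mathcal D$ and $h(\mathcal D)$ have no common limit point, that is, $\Lambda\cap h(\Lambda)=\varnothing$. Applying $w^{-1}$ gives $X\cap s_j(X)=\varnothing$. $\square$

*Proof of Theorem 1.2.* Let $\mu$ be the step distribution, so that $w_i$ is a product $t_1\cdots t_i$ of independent $\mu$-distributed elements.

Two separating arcs that fill $F$ double to two separating meridians that fill $\Sigma$. The twists about these meridians lie in $\mathcal I$. By Thurston's construction, they generate a group containing two independent pseudo-Anosov elements. So the action of $G$ on $\mathcal C(\Sigma)$ is non-elementary.

By a theorem of Maher and Tiozzo [MT, Theorem 1.1], the sequence $w_i(K)$ almost surely converges to a point $\xi$ of the Gromov boundary. The law $\nu$ of $\xi$ is stationary: for every Borel set $E$ and every $r\geq1$,
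$$\nu(E)=\sum_{s\in G}\mu^{*r}(s)\,\nu(s^{-1}E).$$
The support of $\mu$ generates $G$ as a semigroup. So there is $\epsilon>0$ such that each of the finitely many elements $s_j$ satisfies $\mu^{*r}(s_j)\geq\epsilon$ for some $r$.

Given $w\in G$, take $X=w^{-1}(\Lambda)$ and $j$ as in Lemma 5.1. Then
$$1-\nu(X)\geq\nu(s_jX)\geq\epsilon\,\nu(X).$$
Hence $\nu(w^{-1}\Lambda)\leq1/(1+\epsilon)$ for all $w\in G$.

The conditional probability that $\xi\in\Lambda$, given the first $i$ steps, is $\nu(w_i^{-1}\Lambda)$. By Lévy's zero–one law, this tends to $1$ almost surely on the event $\xi\in\Lambda$. Since it never exceeds $1/(1+\epsilon)$, that event has probability zero.

Finally, if a subsequence of $w_i(K)$ stayed within bounded distance of $\mathcal D$, then $\xi$ would lie in $\Lambda$. So almost surely $d(w_i(F))\to\infty$. The remaining claims follow from Lemma 4.1 and Theorem 1.1. $\square$

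*Proof of Corollary 1.3.* Start with the standard genus $g$ Seifert surface for the unknot, which is free. In a suitable basis $e_1,\dots,e_{2g}$, its Seifert matrix $V_0$ satisfies $V_0-V_0^T=V-V^T$. So $V-V_0$ is symmetric. It is therefore an integer combination of matrices $vv^T$, with $v=e_i$ or $v=e_i+e_j$ for $i\neq j$.

Each such $v$, viewed as a primitive class in $H^1(H)$, is dual to a meridian disk of $H$. Twisting along this disk acts trivially on $H_1(H)$ and changes the Seifert matrix by $\pm vv^T$. So a product of such twists gives a free Seifert surface $F$ with Seifert matrix $V$.

Theorem 1.2 with $G=\mathcal I$ now gives surfaces with Seifert matrix $V$ and arbitrarily large distance. By Lemma 4.1, the distance is an invariant of the boundary knot once it exceeds $2g$. Hence infinitely many distinct knots occur. $\square$

### 5.2. Towards small distance

Theorem 1.1 says nothing about surfaces of small distance. Fiber surfaces, for instance, have distance $2$, so it does not recover Kalfagianni's theorem. In that range, the mere existence of a symmetry of infinite order that moves $K$ a short distance is no contradiction. One would have to use the exact form of (3).

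**Conjecture 5.2.** *Let $F$ have minimal genus, let $\alpha\subset F$ be an essential arc, and let $\gamma=\partial(\alpha\times[-1,1])$. Let $a$ be the restriction to $\Sigma$ of an orientation-preserving product map of $F\times[-1,1]$. If $\tau_\gamma^n\,a$ extends over $M$ for some $n\neq0$, then $\gamma$ bounds a disk in $M$.*

By the proof of Theorem 1.4, this would give the Generalized Cosmetic Crossing Conjecture for every knot with a unique minimal genus Seifert surface.

## References

- [BCJTT] R. Blair, M. Campisi, J. Johnson, S. Taylor, M. Tomova, *Exceptional and cosmetic surgeries on knots*, Math. Ann. 367 (2017).
- [BFKP] C. Balm, S. Friedl, E. Kalfagianni, M. Powell, *Cosmetic crossings and Seifert matrices*, Comm. Anal. Geom. 20 (2012).
- [BK] C. Balm, E. Kalfagianni, *Knots without cosmetic crossings*, Topology Appl. 207 (2016).
- [DLM] A. Daemi, T. Lidman, M. Miller Eismeier, *Filtered instanton homology and cosmetic surgery*, arXiv:2410.21248.
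- [FM] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.
- [Gab] D. Gabai, *Foliations and the topology of 3-manifolds. II*, J. Differential Geom. 26 (1987).
- [GT] V. Gadre, C.-Y. Tsai, *Minimal pseudo-Anosov translation lengths on the complex of curves*, Geom. Topol. 15 (2011).
- [Har] K. Hartshorn, *Heegaard splittings of Haken manifolds have bounded distance*, Pacific J. Math. 204 (2002).
- [Hem] J. Hempel, *3-manifolds as viewed from the curve complex*, Topology 40 (2001).
- [HPW] S. Hensel, P. Przytycki, R. Webb, *1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs*, J. Eur. Math. Soc. 17 (2015).
- [Ito] T. Ito, *Cosmetic crossing conjecture for genus one knots with non-trivial Alexander polynomial*, Proc. Amer. Math. Soc. 150 (2022).
- [Jo] J. Johnson, *Mapping class groups of medium distance Heegaard splittings*, Proc. Amer. Math. Soc. 138 (2010).
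- [Joh] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.
- [Kak] O. Kakimizu, *Finding disjoint incompressible spanning surfaces for a link*, Hiroshima Math. J. 22 (1992).
- [Kal] E. Kalfagianni, *Cosmetic crossing changes of fibered knots*, J. Reine Angew. Math. 669 (2012).
- [Kir] R. Kirby (ed.), *Problems in low-dimensional topology*, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.
- [KLMWZ] A. Kotelskiy, T. Lidman, A. H. Moore, L. Watson, C. Zibrowius, *Cosmetic operations and Khovanov multicurves*, arXiv:2109.14049.
- [Lee] S.-J. Lee, *Cosmetic crossings and the knot complement problem*, arXiv:2611.24532.
- [Li] T. Li, *Images of the disk complex*, Geom. Dedicata 158 (2012).
- [LM] T. Lidman, A. H. Moore, *Cosmetic surgery in L-spaces and nugatory crossings*, Trans. Amer. Math. Soc. 369 (2017).
- [Mah] J. Maher, *Random Heegaard splittings*, J. Topol. 3 (2010).
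- [MM1] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).
- [MM2] H. Masur, Y. Minsky, *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000).
- [MM3] H. Masur, Y. Minsky, *Quasiconvexity in the curve complex*, Contemp. Math. 355 (2004).
- [MT] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).
- [Nam] H. Namazi, *Big Heegaard distance implies finite mapping class group*, Topology Appl. 154 (2007).
- [OAI] OpenAI, *Purely cosmetic surgery on knots in the three-sphere*, preprint, 2026, github.com/openai/math.
- [Sch] M. Scharlemann, *Proximity in the curve complex: boundary reduction and bicompressible surfaces*, Pacific J. Math. 228 (2006).
- [Smi] I. Smith, *Geometric monodromy and the hyperbolic disc*, Q. J. Math. 52 (2001).
- [ST] M. Scharlemann, A. Thompson, *Link genus and the Conway moves*, Comment. Math. Helv. 64 (1989).
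- [Tor] I. Torisu, *On nugatory crossings for knots*, Topology Appl. 92 (1999).
- [Vok] K. Vokes, *Uniform quasiconvexity of the disc graphs in the curve graphs*, in Beyond hyperbolicity, London Math. Soc. Lecture Note Ser. 454, 2019.
- [Wan] J. Wang, *The cosmetic crossing conjecture for split links*, Geom. Topol. 26 (2022).
- [Web] R. Webb, *Uniform bounds for bounded geodesic image theorems*, J. Reine Angew. Math. 709 (2015).
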